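\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\widetilde{\mathcal M}}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ha}{\mathcal H^{d-1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\avg}[1]{\frac1{|#1|}\int_{#1}}

\title[Regularity of the uncentered maximal operator]{Regularity of the uncentered Hardy--Littlewood maximal operator on Hardy--Sobolev and Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
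Let $d\ge1$. We study, for exponents $p\le1$, the regularity of the uncentered Hardy--Littlewood maximal operator
$$
\M f(x)=\sup_{B\ni x}\frac1{|B|}\int_B|f(y)|\,dy,
$$
where $B$ runs over the open balls of $\R^d$. We prove that $\M$ is bounded on the Hardy--Sobolev space $\dot H^{1,p}(\R^d)$ if and only if $p>d/(d+1)$. P\'erez, Picon, Saari and Sousa obtained this range for maximal operators with smooth kernels and left the Hardy--Littlewood kernel open. In particular, $\nabla\M f$ belongs to the Hardy space $H^1$ whenever $\nabla f$ does. We also prove that $\M$ is bounded on the Besov spaces $\dot B^{p,q}_s(\R^d)$ for $0<s<1$ and $d/(d+s)<p\le1$. As a consequence, it is bounded on the endpoint fractional Sobolev spaces $\dot W^{s,1}(\R^d)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hardy--Littlewood maximal functions}
Let $d\ge1$ and $f\in L^1_{\rm loc}(\R^d)$. For an open ball $B$ we denote by $r_B$ its radius and by $f_B$ the average of $f$ over $B$. The centered and the uncentered Hardy--Littlewood maximal functions of $f$ are
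$$
\mathcal Mf(x)=\sup_{r>0}|f|_{B(x,r)},\qquad \M f(x)=\sup_{B\ni x}|f|_B .
$$
Both operators are bounded on $L^p(\R^d)$ for $p>1$ and are of weak type $(1,1)$.

The study of their smoothness began with Kinnunen \cite{Ki}, who proved that $\mathcal M$ is bounded on $W^{1,p}(\R^d)$ for $p>1$. The same holds for $\M$ (see \cite{HO}). Luiro \cite{Lu1} proved continuity on these spaces by computing the derivative of the maximal function at the optimal radii. Korry \cite{Ko} obtained bounds on Triebel--Lizorkin and Besov spaces of smoothness $0<s<1$. Later, Liu, Xue and Yabuta \cite{LXY} extended these results to the multilinear strong maximal operator, by means of derivative formulas at the optimal rectangles. All of these arguments end with an application of the $L^p$ maximal inequality, and so they require $p>1$.

Haj{\l}asz and Onninen \cite{HO} asked whether the gradient of the maximal function of a $W^{1,1}$ function is integrable. On the line this was proved in \cite{Ta,AP} for $\M$ and in \cite{Ku} for $\mathcal M$. In higher dimensions it was proved for $\M$ acting on radial functions by Luiro \cite{Lu2}. Weigt treated characteristic functions \cite{We1} and the uncentered operator over cubes \cite{We2}. Very recently the question was answered for $\mathcal M$, in the plane by OpenAI \cite{OA} and in every dimension by Long \cite{Lo}. We refer to the survey \cite{Ca} for further background.

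\subsection{Hardy--Sobolev spaces}
For $p\le1$ the usual substitute for $L^p$ is the real Hardy space $H^p$. This leads to the following continuation of the Sobolev scale.

\begin{definition}[\textbf{Hardy--Sobolev space $\dot H^{1,p}(\R^d)$}]
Let $0<p\le1$. A function $f\in L^1_{\rm loc}(\R^d)$ belongs to $\dot H^{1,p}(\R^d)$ if its distributional derivatives $D_1f,\dots,D_df$ lie in $H^p(\R^d)$. We put $\|f\|_{\dot H^{1,p}}=\sum_l\|D_lf\|_{H^p}$.
\end{definition}

P\'erez, Picon, Saari and Sousa were the first to study maximal operators on these spaces.

\begin{thmA}[\cite{PPSS}]
Let $\varphi\ge0$ be a Schwartz function with $\int\varphi>0$, and let $\varphi_r=r^{-d}\varphi(\cdot/r)$. If $p>d/(d+1)$, then $f\mapsto\sup_{r>0}\varphi_r*|f|$ is bounded on $\dot H^{1,p}(\R^d)$.
\end{thmA}

In \cite[Section 4.1]{PPSS} they ask whether the smoothness of $\varphi$ can be relaxed so as to reach the Hardy--Littlewood maximal function, and they explain why their method does not do so. The gradient of a smooth average of $f$ is controlled by the grand maximal function of $\nabla f$. The gradient of a ball average is an integral of $f$ over a sphere, and it admits no such control. A similar restriction appears for fractional smoothness, where the results of Heikkinen and Tuominen \cite{HT} concern a maximal operator built from Lipschitz partitions of unity.

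It is therefore natural to ask for which $p\le1$ the operator $\M$ preserves Hardy--Sobolev and Besov regularity. We know of no earlier result on this question. We shall show that the roughness of the kernel costs nothing.

\subsection{Main results}
Our first result determines the exact range on the Hardy--Sobolev scale.

\begin{theorem}[\textbf{Properties on Hardy--Sobolev spaces}]\label{thm1}
Let $d\ge1$ and $0<p\le1$. Then $\M$ is bounded on $\dot H^{1,p}(\R^d)$ if and only if $p>d/(d+1)$. More precisely:
\begin{enumerate}
\item[(i)] If $p>d/(d+1)$ and $f\in\dot H^{1,p}(\R^d)$, then $\M f\in\dot H^{1,p}(\R^d)$ and
$$\|\M f\|_{\dot H^{1,p}}\lesssim_{d,p}\|f\|_{\dot H^{1,p}}.$$
\item[(ii)] If $p\le d/(d+1)$, there is $f\in C_c^\infty(\R^d)\cap\dot H^{1,p}(\R^d)$ with $|\nabla\M f|\notin L^p(\R^d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We add three comments.
\begin{enumerate}
\item[(i)] For $p=1$ the theorem gives $\|\nabla\M f\|_{H^1}\lesssim_d\|\nabla f\|_{H^1}$. Both the hypothesis and the conclusion are stronger than in the question of Haj{\l}asz and Onninen, so an $L^1$ gradient bound would not yield this estimate.
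\item[(ii)] For $p<1$ the functions in $\dot H^{1,p}$ need not be weakly differentiable, and $\nabla\M f$ is understood as a distribution.
\item[(iii)] The question in \cite{PPSS} is phrased for the centered operator. We answer it for the uncentered one. Our proof uses that the level sets of $\M f$ are unions of balls, and we make no claim about $\mathcal M$.
\end{enumerate}
\end{remark}

Our second result carries Korry's Besov estimate for $\M$ to $p\le1$.

\begin{theorem}[\textbf{Properties on Besov spaces}]\label{thm2}
Let $0<s<1$, $d/(d+s)<p\le1$ and $0<q\le\infty$. Then $\|\M f\|_{\dot B^{p,q}_s}\lesssim_{d,s,p,q}\|f\|_{\dot B^{p,q}_s}$ for every locally integrable $f\in\dot B^{p,q}_s(\R^d)$.
\end{theorem}

The choice $q=p$ gives the Gagliardo seminorm.

\begin{corollary}[\textbf{Properties on fractional Sobolev spaces}]
Let $0<s<1$ and $d/(d+s)<p\le1$. Then $\M$ is bounded on $\dot W^{s,p}(\R^d)$. In particular,
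$$
\iint\frac{|\M f(x)-\M f(y)|}{|x-y|^{d+s}}\,dx\,dy\lesssim_{d,s}\iint\frac{|f(x)-f(y)|}{|x-y|^{d+s}}\,dx\,dy .
$$
\end{corollary}

Theorem \ref{thm1} is proved in Section \ref{S2} and Theorem \ref{thm2} in Section \ref{S3}. Two geometric lemmas are postponed to Section \ref{S4}.

Our starting point is the method of \cite{LXY} and \cite{Lu1}: the derivative of a maximal function is computed by comparing an optimal averaging set with nearby competitors. There the competitors are translates. We use all the $d+1$ parameters of a ball, and we choose a different competitor for each frequency of $f$, one that hardly moves at the places where that frequency is large. This proves Theorem \ref{thm1} for $p=1$. A comparison of level sets then gives all $p>d/(d+1)$.

The level set method and Lemma \ref{lper} are due to Weigt \cite{We1,We2}, and we include a proof of the version we need. Concentration estimates for thin shells with a prescribed center appear in \cite{Lo}, which builds on \cite{OA}. Lemma \ref{lsph} plays a related role for spheres through a prescribed point. As in \cite{PPSS}, we rely on the descriptions of $\dot H^{1,p}$ given in \cite{Mi,KS}.

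All functions are real-valued. We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if $X\lesssim Y\lesssim X$. Unless indicated otherwise, the constants depend only on $d$ and on the exponents. The side length of a cube $Q$ is $\ell(Q)$, its concentric dilates are $aQ$, and $Q^*=101Q$.

\section{Properties on Hardy--Sobolev spaces}\label{S2}

\subsection{Preliminary lemmas}
For $f\in L^1_{\rm loc}(\R^d)$ define
$$
\cS f(x)=\sup_{B\ni x}f_B,\qquad Nf(x)=\sup_{B\ni x}\frac1{r_B}\avg B|f-f_B| .
$$
Then $\M f=\cS|f|$ and $N|f|\le2Nf$. The set $\Omega_\lambda=\{Nf>\lambda\}$ is open. If $Nf(x)<\infty$, a telescoping sum shows that $\lim_{r\to0}f_{B(x,r)}$ exists, and we take this limit as the value $f(x)$. The same sum gives
\begin{equation}\label{tel}
\avg{B(x,r)}|f-f(x)|\lesssim rNf(x)\quad(r>0),\qquad |f(x)-f(y)|\lesssim|x-y|\big(Nf(x)+Nf(y)\big).
\end{equation}

\begin{lemma}[\cite{Mi,KS,Ha}]\label{lchar}
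Let $d/(d+1)<p\le1$. For $f\in L^1_{\rm loc}(\R^d)$ we have
$$\|f\|_{\dot H^{1,p}}\sim\|Nf\|_{L^p}\sim\inf\|h\|_{L^p},$$
where the infimum is taken over all $h\ge0$ such that
\begin{equation}\label{haj}
|f(x)-f(y)|\le|x-y|\big(h(x)+h(y)\big)
\end{equation}
for $x,y$ outside a null set. A measurable function that is finite a.e.\ and satisfies \eqref{haj} with some $h\in L^p$ is locally integrable.
\end{lemma}

\begin{lemma}\label{lglue}
Let $d/(d+1)<p\le1$ and $f\in\dot H^{1,p}(\R^d)$. Then $\cS f(x)<\infty$ whenever $Nf(x)<\infty$. Suppose further that for every $\lambda>0$ there is a measurable set $E_\lambda$ such that
\begin{equation}\label{lip}
\cS f(x)\le\cS f(y)+C\lambda|x-y|\qquad\text{for all }x,y\notin E_\lambda .
\end{equation}
Then $\|\cS f\|_{\dot H^{1,p}}^p\lesssim\sum_{j\in\Z}2^{jp}|E_{2^j}|$.
\end{lemma}

\begin{proof}
Balls $B\ni x$ with $r_B\le1$ are handled by \eqref{tel}. For larger balls put $A_i=B(x,2^i)\setminus B(x,2^{i-1})$. Since $p\le1\le d$,
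$$
|f_B-f_{B(x,1)}|\lesssim\sum_{i\ge0}2^i\inf_{A_i}Nf\lesssim\sum_{i\ge0}2^{i(1-d/p)}\|Nf\|_{L^p(A_i)}\le\|Nf\|_{L^p}.
$$
This proves the first assertion.

Now let $h=\sup_j2^j\chi_{E_{2^j}}$, so that $\|h\|_{L^p}^p\le\sum_j2^{jp}|E_{2^j}|$. If $2^j>\max\{h(x),h(y)\}$, then $x,y\notin E_{2^j}$. Hence $\cS f$ satisfies \eqref{haj} with a constant multiple of $h$, and Lemma \ref{lchar} applies.
\end{proof}

For $y\in\R^d$ put $\hat y=(1,y)\in\R^{d+1}$. Every affine function on $\R^d$ has the form $\phi(y)=w\cdot\hat y$, and we set $\|\phi\|=|w|$. An affine function $\xi(y)=2c\cdot y+r^2-|c|^2$ with $r>0$ represents the ball
$$B_\xi=\{y:\xi(y)>|y|^2\}=B(c,r).$$
The center and the radius depend smoothly on $\xi$. For a sphere $S$ and $n\ge1$ put
$$S^{(n)}=\{y:\dist(y,S)\le(d+2)2^{-n}\}.$$
The next two lemmas are proved in Section \ref{S4}.

\begin{lemma}\label{lsph}
Let $Q=[0,1)^d$, $\kappa=2^{-d-3}$ and $n\ge1$. Let $\mu$ be a finite positive combination of point masses in $Q^*$, with total mass $\|\mu\|$. There is a measurable function $G\ge0$ on $3Q$ with
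$$\|G\|_{L^1(3Q)}\lesssim2^{-\kappa n}\|\mu\|$$
and with the following property. For every $x\in3Q$ and every sphere $S\ni x$ of radius in $[1/2,4]$, there is an affine function $\phi$ such that
$$
\phi(x)=1,\qquad\|\phi\|\le2^{n/4},\qquad\int_{S^{(n)}}|\phi|\,d\mu\le G(x).
$$
\end{lemma}

\begin{lemma}[cf.\ \cite{We1}]\label{lper}
Let $V$ be the union of a family $\mathcal F$ of open balls.
\begin{enumerate}
\item[(i)] If all the radii are at least $\rho$, then $\Ha(\partial V\cap B(z,a\rho))\lesssim_{d,a}\rho^{d-1}$ for all $z\in\R^d$ and $a>0$.
\item[(ii)] Let $\mathcal F$ be finite and let $U$ be a set of finite perimeter. If every $B\in\mathcal F$ contains a ball $B'\subset U$ with $r_{B'}\ge\gamma r_B$, then $\Per(U\cup V)\lesssim_{d,\gamma}\Per(U)$.
\end{enumerate}
\end{lemma}

\subsection{The estimate at one scale}
The following lemma is the core of the proof. It is essential that $t<1$.

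\begin{lemma}\label{lloc}
There are $t\in(0,1)$ and $\eta>0$, depending only on $d$, with the following property. Let $Nf<\infty$ a.e., let $\lambda>0$, and let $Q$ be a dyadic cube that is not contained in $\Omega_\lambda$. For $k\ge1$ let $\mathcal I_k(Q)$ be the family of dyadic cubes $I\subset Q^*$ with $\ell(I)=2^{-k}\ell(Q)$ and $\inf_{3I}Nf>\lambda$. Then there is a measurable set $E_Q\subset3Q$ with
\begin{equation}\label{EQ}
|E_Q|\lesssim\lambda^{-t}\sum_{k\ge1}2^{-\eta k}\sum_{I\in\mathcal I_k(Q)}\int_I(Nf)^t
\end{equation}
such that
\begin{equation}\label{locl}
f_B\le\cS f(y)+C\lambda|x-y|
\end{equation}
whenever $x,y\in3Q\setminus E_Q$, $x\in B$ and $\ell(Q)\le r_B\le2\ell(Q)$.
\end{lemma}

\begin{proof}
We argue in four steps.

\smallskip
{\it Step 1: Reduction to a gradient bound.} After a translation and a dilation $f\mapsto R^{-1}f(R\,\cdot)$ we have $Q=[0,1)^d$. Choose $x_0\in Q\setminus\Omega_\lambda$ and subtract a constant so that $f(x_0)=0$. By \eqref{tel}, $\int_{2Q^*}|f|\lesssim\lambda$.

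Fix $0\le\varphi\in C_c^\infty(B(0,1))$ with $\int\varphi=1$, and put
$$
f^K=2^{Kd}\varphi(2^K\cdot)*f\quad(K\ge0),\qquad f_0=f^0,\qquad f_k=f^k-f^{k-1}\quad(k\ge1).
$$
For a cube $I$ let $a_I=\inf_{3I}Nf$. For $k\ge1$ the kernel of $f_k$ has mean zero, so
\begin{equation}\label{fk}
2^k|f_k|+|\nabla f_k|\lesssim a_I\quad\text{on every dyadic cube $I$ of side }2^{-k}.
\end{equation}
Also $|f_0|+|\nabla f_0|\lesssim\lambda$ on $Q^*$.

Call a ball {\it admissible} if its radius lies in $[1/4,8]$ and its closure meets $3Q$. Admissible balls are contained in $Q^*$, and they satisfy $|(f^K)_B|\le C_0\lambda$ with $C_0=C_0(d)$. Introduce the $C^2$ penalty $\Pi(r)=16C_0\lambda\dist(r,[1,2])^3$ and define
$$
v_K(x)=\max\big\{(f^K)_B-\Pi(r_B):\ x\in\overline B,\ 1/4\le r_B\le8\big\}.
$$
The function $v_K$ is locally Lipschitz. For $x\in3Q$ we have $|v_K(x)|\le C_0\lambda$, and the penalty forces every maximizing ball to have radius in $[1/2,4]$. As $K\to\infty$, $v_K$ converges uniformly on $3Q$ to the function $v$ defined in the same way from $f$. Note that $v\le\cS f$, and that $v(x)\ge f_B$ if $x\in B$ and $1\le r_B\le2$.

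Let $c_I$ be the center of $I$, and put
$$
\nu_k=\sum_{I\in\mathcal I_k(Q)}a_I|I|\,\delta_{c_I},\qquad m_k=\|\nu_k\|,\qquad\mu_n=\sum_{k=n}^{3n}\nu_k .
$$
Let $G_n$ be the function given by Lemma \ref{lsph} for $\mu_n$ and $n$. Define
$$G=\sum_{k\ge1}2^{-k/3}m_k+\sum_{n\ge1}G_n\quad\text{on }3Q,$$
and $G=0$ elsewhere. Then $\|G\|_{L^1}\lesssim\sum_k2^{-\kappa k/3}m_k$. We shall prove that, uniformly in $K\ge1$,
\begin{equation}\label{grad}
|\nabla v_K|\lesssim\lambda+G\qquad\text{a.e.\ in }3Q.
\end{equation}

Assume \eqref{grad} for the moment. The pointwise inequality for Sobolev functions on a cube \cite{BH} gives
$$|v_K(x)-v_K(y)|\lesssim|x-y|\big(\lambda+\M G(x)+\M G(y)\big),\qquad x,y\in3Q.$$
Letting $K\to\infty$, we obtain \eqref{locl} with $E_Q=\{x\in3Q:\M G(x)>\lambda\}$. By the weak $(1,1)$ inequality, for any $t\in(0,1)$,
$$
|E_Q|\lesssim\min\Big\{1,\ \lambda^{-1}\sum_k2^{-\kappa k/3}m_k\Big\}\le\lambda^{-t}\sum_k2^{-\kappa tk/3}m_k^t .
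$$
Moreover,
$$m_k^t\le\sum_{I\in\mathcal I_k(Q)}(a_I|I|)^t\le2^{kd(1-t)}\sum_{I\in\mathcal I_k(Q)}\int_I(Nf)^t.$$
Thus \eqref{EQ} holds once $t$ is so close to $1$ that $\eta=\kappa t/3-d(1-t)>0$.

\smallskip
{\it Step 2: The derivative at an optimal ball.} Let $x$ be an interior point of $3Q$ at which $v_K$ is differentiable, and let $B=B_\xi$ be a maximizing ball for $v_K(x)$. If $x\in B$, then $v_K$ has a local minimum at $x$ and $\nabla v_K(x)=0$. So assume that $x$ lies on $S=\partial B$, that is, $\xi(x)=|x|^2$.

For affine functions $\zeta$ near $\xi$, let $r_\zeta$ be the radius of $B_\zeta$ and put
$$
W_0(\zeta)=\int_{B_\zeta}f_0-|B_\zeta|\big(v_K(x)+\Pi(r_\zeta)\big),\qquad W_k(\zeta)=\int_{B_\zeta}f_k,\qquad W=\sum_{k=0}^KW_k .
$$
Let $L_k$ be the differential of $W_k$ at $\xi$, and let $L=\sum_{k=0}^KL_k$. These are linear forms on the space of affine functions.

If $\psi(x)=0$ and $\|\psi\|\le c(d)$, then $B_{\xi+\psi}$ is admissible and has $x$ on its boundary. The optimality of $B$ gives
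\begin{equation}\label{opt}
W(\xi+\psi)\le0=W(\xi).
\end{equation}
Hence $L\psi=0$ whenever $\psi(x)=0$. Writing $\mathbf 1$ for the constant function, we conclude that
\begin{equation}\label{L1}
L\phi=\phi(x)\,L\mathbf 1\qquad\text{for every affine }\phi .
\end{equation}
Next, let $\xi_h$ represent the translate $B+h$. Then $v_K(x+h)\ge v_K(x)+W(\xi_h)/|B|$, with equality at $h=0$. Both sides are differentiable at $h=0$, so their gradients agree there. Together with \eqref{L1} this yields
\begin{equation}\label{der}
|\nabla v_K(x)|\lesssim|L\mathbf 1| .
\end{equation}

\smallskip
{\it Step 3: Estimates for each frequency.} Let $B_\zeta$ be admissible. When $\zeta$ moves in the direction $\phi$, the normal velocity of $\partial B_\zeta$ at $y$ is $\phi(y)/(2r_\zeta)$. Thus, for $k\ge1$,
$$
dW_k(\zeta)\phi=\frac1{2r_\zeta}\int_{\partial B_\zeta}f_k\,\phi\,d\Ha,\qquad
\|d^2W_k(\zeta)\|\lesssim\int_{\partial B_\zeta}\big(|f_k|+|\nabla f_k|\big)\,d\Ha .
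$$
The second bound follows by writing the first integral over the unit sphere and differentiating.

The sphere $\partial B_\zeta$ meets $O(2^{k(d-1)})$ dyadic cubes $I$ of side $2^{-k}$, each in a set of area $O(2^{-k(d-1)})$. The cubes outside $\mathcal I_k(Q)$ have $a_I\le\lambda$. Also $\sup_I|\phi|\le|\phi(c_I)|+\sqrt d\,2^{-k}\|\phi\|$. Therefore \eqref{fk} gives, for $k\ge1$,
\begin{align}
|W_k(\zeta)|&\lesssim2^{-k}(\lambda+m_k),\label{W0}\\
|dW_k(\zeta)\phi|&\lesssim2^{-k}(\lambda+m_k)\|\phi\|+\int_{\{\dist(y,\partial B_\zeta)\le\sqrt d\,2^{-k}\}}|\phi|\,d\nu_k,\label{W1}\\
\|d^2W_k(\zeta)\|&\lesssim\lambda+2^km_k.\label{W2}
\end{align}
The first and second derivatives of $W_0$ are $O(\lambda)$.

\smallskip
{\it Step 4: Proof of \eqref{grad}.} Let $\phi_0=\mathbf 1$. For $n\ge1$, use Lemma \ref{lsph} to choose an affine $\phi_n$ with
$$\phi_n(x)=1,\qquad\|\phi_n\|\le2^{n/4},\qquad\int_{S^{(n)}}|\phi_n|\,d\mu_n\le G_n(x).$$
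Put $\psi_n=\phi_{n+1}-\phi_n$. By \eqref{L1} and summation by parts,
\begin{equation}\label{abel}
L\mathbf 1=L\phi_K=\sum_{n=0}^KL_n\phi_n+\sum_{n=0}^{K-1}\sum_{k=0}^nL_k\psi_n .
\end{equation}
The terms with $n=0$ are $O(\lambda)$. For $n\ge1$, \eqref{W1} gives
\begin{equation}\label{diag}
|L_n\phi_n|\lesssim2^{-3n/4}(\lambda+m_n)+G_n(x).
\end{equation}

Now fix $1\le n<K$. We have $\psi_n(x)=0$ and $\|\psi_n\|\lesssim2^{n/4}$. Let $\tau=\pm c\,2^{-2n}$, with the sign chosen so that $\tau\sum_{k\le n}L_k\psi_n\ge0$. If $c=c(d)$ is small, then for $|\theta|\le|\tau|$ the ball $B_{\xi+\theta\psi_n}$ is admissible and its boundary lies within $2^{-n}$ of $S$.

By \eqref{opt}, the sum over $k$ of the increments $W_k(\xi+\tau\psi_n)-W_k(\xi)$ is not positive. We treat these increments as follows.
\begin{enumerate}
\item[(a)] For $k\le n$ we use Taylor's formula and \eqref{W2}.
\item[(b)] For $n<k\le3n$ we use the mean value theorem and \eqref{W1}.
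\item[(c)] For $k>3n$ we use \eqref{W0}.
\end{enumerate}
In case (b) the domain of integration in \eqref{W1} lies in $S^{(n+1)}\subset S^{(n)}$, and $\sum_{n<k\le3n}\nu_k$ is dominated by both $\mu_n$ and $\mu_{n+1}$. So these integrals add up to at most $G_n(x)+G_{n+1}(x)$. Dividing by $|\tau|$, we get
\begin{align*}
\Big|\sum_{k=0}^nL_k\psi_n\Big|\lesssim{}&2^{-3n/2}\sum_{k=1}^n(\lambda+2^km_k)+2^{n/4}\sum_{k>n}2^{-k}(\lambda+m_k)\\
&+G_n(x)+G_{n+1}(x)+2^{2n}\sum_{k>3n}2^{-k}(\lambda+m_k).
\end{align*}
We sum this over $n$. The coefficient of $\lambda$ is bounded. The three sums contribute $O(2^{-k/2})$, $O(2^{-3k/4})$ and $O(2^{-k/3})$, respectively, to the coefficient of $m_k$. With \eqref{abel} and \eqref{diag} we obtain $|L\mathbf 1|\lesssim\lambda+G(x)$. By \eqref{der}, this proves \eqref{grad} and hence the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Since $\M f=\cS|f|$ and $N|f|\le2Nf$, part (i) follows from
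\begin{equation}\label{goal}
\|\cS f\|_{\dot H^{1,p}}\lesssim\|Nf\|_{L^p}.
\end{equation}
We prove \eqref{goal} for functions of arbitrary sign in Steps 1 and 2, and part (ii) in Step 3.

\smallskip
{\it Step 1: The case $p=1$.} Fix $\lambda>0$ and put
$$E_\lambda=\Omega_\lambda\cup\bigcup_QE_Q,$$
where $Q$ runs over the dyadic cubes not contained in $\Omega_\lambda$.

Let $x,y\notin E_\lambda$ and $B\ni x$. If $r_B<2|x-y|$, then \eqref{tel} gives
$$f_B\le f(y)+C\lambda|x-y|\le\cS f(y)+C\lambda|x-y|.$$
Otherwise choose the dyadic cube $Q\ni x$ with $\ell(Q)\le r_B<2\ell(Q)$. Then $Q\not\subset\Omega_\lambda$ and $y\in3Q$, so \eqref{locl} gives the same bound. Thus \eqref{lip} holds.

To estimate $|E_\lambda|$, fix $k\ge1$ and $z\in\R^d$, and suppose that $z\in I\in\mathcal I_k(Q)$ for one of our cubes $Q$. Then $3I\subset\Omega_\lambda$ while $Q\not\subset\Omega_\lambda$, so
$$2^{-k}\ell(Q)\le\dist(z,\R^d\setminus\Omega_\lambda)\lesssim\ell(Q).$$
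This leaves $O(k)$ values of $\ell(Q)$, and $O(1)$ cubes $Q$ for each value. Summing \eqref{EQ}, we find
$$
|E_\lambda|\lesssim\lambda^{-t}\Big(1+\sum_{k\ge1}k2^{-\eta k}\Big)\int_{\Omega_\lambda}(Nf)^t\lesssim\lambda^{-t}\int_{\Omega_\lambda}(Nf)^t .
$$
Since $t<1$, it follows that $\sum_j2^j|E_{2^j}|\lesssim\|Nf\|_{L^1}$. Lemma \ref{lglue} now gives \eqref{goal} for $p=1$.

\smallskip
{\it Step 2: The case $d/(d+1)<p<1$.} Fix $\lambda>0$ and put
$$
F=\R^d\setminus\Omega_\lambda,\qquad\varrho(y)=\dist(y,F),\qquad A=\int_{\R^d}\min\{Nf,\lambda\}<\infty .
$$
Note that $\lambda|\Omega_\lambda|\le A$, so $\varrho$ is bounded. We shall construct a function $u\in L^1_{\rm loc}(\R^d)$ with
\begin{equation}\label{bv}
u=\cS f\ \text{ on }F,\qquad|Du|(\R^d)\lesssim A .
\end{equation}

By \eqref{tel}, the restriction of $f$ to $F$ is $C\lambda$-Lipschitz. Let $\tilde f$ be a $C\lambda$-Lipschitz extension of it to $\R^d$. We claim that
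\begin{equation}\label{wh}
\int_B|f-\tilde f|\le C_1\lambda\int_B\varrho\qquad\text{for every ball $B$ that meets }F .
\end{equation}
By Vitali's lemma, there are points $z_i\in B\cap\Omega_\lambda$ such that the balls $B(z_i,\varrho(z_i))$ cover $B\cap\Omega_\lambda$ and the balls $B(z_i,\varrho(z_i)/5)$ are disjoint. We apply \eqref{tel} at a point of $F$ nearest to $z_i$, and we use that $\varrho(z_i)\le2r_B$. This gives
$$
\int_{B(z_i,\varrho(z_i))}|f-\tilde f|\lesssim\lambda\varrho(z_i)^{d+1}\lesssim\lambda\int_{B\cap B(z_i,\varrho(z_i)/5)}\varrho .
$$
Summation over $i$ proves \eqref{wh}.

Put $g=\tilde f-C_1\lambda\varrho$. By \eqref{wh},
\begin{equation}\label{sand}
g_B\le f_B\le g_B+2C_1\lambda\varrho_B\qquad\text{for every ball $B$ that meets }F .
\end{equation}
The function $g$ is $C\lambda$-Lipschitz and equals $f$ on $F$. Hence it satisfies \eqref{haj} with $h=C\min\{Nf,\lambda\}$, and so $\|g\|_{\dot H^{1,1}}\lesssim A$. By Step 1, the Lipschitz function $w=\cS g$ satisfies $\|\nabla w\|_{L^1}\lesssim A$. By \eqref{sand}, $w\le\cS f$ on $F$.

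Let $B_1,B_2,\dots$ be the balls with rational center and radius that meet $F$, and define
$$
u_n(x)=\max\Big(\{w(x)\}\cup\{f_{B_i}:i\le n,\ x\in B_i\}\Big),\qquad u=\sup_nu_n .
$$
Then $u=\cS f$ on $F$. By \eqref{sand} we have $w\le u\le w+2C_1\lambda\sup\varrho$, so $u_n\to u$ in $L^1_{\rm loc}$.

For each $i$ choose a dyadic cube $J_i\subset B_i$ with $B_i\subset C_2J_i$, where $C_2=C_2(d)$. Let $\mathcal J$ be the set of cubes that occur. Since $w\ge g_{B_i}$ on $B_i$, \eqref{sand} gives
\begin{equation}\label{theta}
f_{B_i}\le\inf_{J_i}w+\theta_{J_i},\qquad\text{where }\ \theta_J=\frac{C\lambda}{|J|}\int_{C_2J}\varrho .
\end{equation}

Fix a level $\sigma\in\R$. The set $\{u_n>\sigma\}$ is the union of $U=\{w>\sigma\}$ and of the balls $B_i$ with $i\le n$ and $f_{B_i}>\sigma$. We split these balls into two classes.
\begin{enumerate}
\item[(a)] If $\inf_{J_i}w>\sigma$, then $J_i\subset U$. By Lemma \ref{lper}(ii), the union of $U$ with all such balls has perimeter $O(\Per(U))$.
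\item[(b)] Otherwise \eqref{theta} shows that $\sigma$ lies in the interval $T_J=[\inf_Jw,\ \inf_Jw+\theta_J]$ with $J=J_i$. By Lemma \ref{lper}(i), the union of those balls that share a given cube $J$ has perimeter $O(\ell(J)^{d-1})$.
\end{enumerate}
Consequently,
$$
\Per(\{u_n>\sigma\})\lesssim\Per(\{w>\sigma\})+\sum_{J\in\mathcal J}\ell(J)^{d-1}\chi_{T_J}(\sigma).
$$
We integrate in $\sigma$ and use the coarea formula:
$$
|Du_n|(\R^d)\lesssim\|\nabla w\|_{L^1}+\lambda\int_{\Omega_\lambda}\varrho(y)\sum_{J\in\mathcal J:\ y\in C_2J}\frac1{\ell(J)}\,dy .
$$
Each cube $C_2J$ meets $F$, so $\ell(J)\gtrsim\varrho(y)$ in the last sum. That sum is therefore $O(1/\varrho(y))$, and $|Du_n|(\R^d)\lesssim A+\lambda|\Omega_\lambda|\lesssim A$. The lower semicontinuity of the variation gives \eqref{bv}.

Outside a null set, $u$ satisfies \eqref{haj} with $h$ equal to a constant times the maximal function of the measure $|Du|$ (see \cite[Section 5.3]{AFP}). Let $E_\lambda$ be the union of this null set, of $\Omega_\lambda$, and of the set where that maximal function exceeds $\lambda$. Then \eqref{lip} holds, and $|E_\lambda|\lesssim A/\lambda$ by the weak $(1,1)$ inequality. Since $0<p<1$,
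$$
\sum_j2^{jp}|E_{2^j}|\lesssim\int_{\R^d}\sum_j2^{j(p-1)}\min\{Nf,2^j\}\lesssim\|Nf\|_{L^p}^p .
$$
Lemma \ref{lglue} completes the proof of \eqref{goal}.

\smallskip
{\it Step 3: The case $p\le d/(d+1)$.} Take a nonzero $f\in C_c^\infty(B(0,1))$ whose moments of order at most $d/p$ vanish. Then $f\in\dot H^{1,p}$, the function $\M f$ is Lipschitz, and $\M f(x)\sim_f|x|^{-d}$ for $|x|\ge2$.

For such $x$, a ball that contains $x$ and meets the support of $f$ has radius at least $|x|/4$. Enlarging its radius by $|x-y|$, we get $\M f(y)\ge(1+4|x-y|/|x|)^{-d}\M f(x)$. Hence $|\nabla\M f(x)|\lesssim_f|x|^{-d-1}$ for a.e.\ $x$ with $|x|>2$.

Let $a=a(f)$ be large, and let $A_R=\{R<|x|<aR\}$ with $R\ge2$. Integration along rays gives $\int_{A_R}|\nabla\M f|\gtrsim_fR^{-1}$. Therefore
$$
\int_{A_R}|\nabla\M f|^p\gtrsim_fR^{(d+1)(1-p)}\int_{A_R}|\nabla\M f|\gtrsim_fR^{d-(d+1)p}\ge1 .
$$
Summing over disjoint annuli shows that $|\nabla\M f|\notin L^p$. A bounded function in $H^p$ belongs to $L^p$, so $\M f\notin\dot H^{1,p}$. \qed

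\section{Properties on Besov spaces}\label{S3}
This section contains the proof of Theorem \ref{thm2}. For $k\in\Z$ and $r\ge1$ put
$$
\omega_k^rf(x)=\inf_{c\in\R}\Big(\avg{B(x,2^{-k})}|f-c|^r\Big)^{1/r}.
$$
We use the following description of the homogeneous Besov spaces by mean oscillations.

\begin{lemma}[\cite{KYZ,GKZ}]\label{lbes}
Let $0<s<1$, $d/(d+s)<p\le1$, $0<q\le\infty$ and $1\le r<dp/(d-sp)$. For locally integrable $f$,
$$\|f\|_{\dot B^{p,q}_s}\sim\big\|\{2^{ks}\|\omega^r_kf\|_{L^p}\}_{k\in\Z}\big\|_{\ell^q}.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\omega^r_k|f|\le\omega^r_kf$, we may assume that $f\ge0$. Fix $1<r<dp/(d-sp)$, which is possible because $p>d/(d+s)$. For dyadic cubes $Q$ and $i\in\Z$ put
$$
\omega(Q)=\Big(\avg{Q^*}|f-f_{Q^*}|^r\Big)^{1/r},\qquad b_i=\Big(\sum_{\ell(Q)=2^{-i}}|Q|\,\omega(Q)^p\Big)^{1/p}.
$$
By Lemma \ref{lbes}, $\|\{2^{is}b_i\}\|_{\ell^q}\lesssim\|f\|_{\dot B^{p,q}_s}$. In particular $\omega(Q)\lesssim\ell(Q)^{s-d/p}\|f\|_{\dot B^{p,q}_s}$. As $s<d/p$, the averages of $f$ over large balls that meet a given bounded set are bounded.

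Fix $k\in\Z$ and define
$$
g_i(x)=\sup\{f_B:x\in B,\ 2^{-i}\le r_B<2^{1-i}\},\qquad g^k(x)=\sup\{f_B:x\in B,\ r_B<2^{-k}\}.
$$
Then $\M f=\max\{g^k,\sup_{i\le k}g_i\}$, and the functions $g_i$ with $i\le k$ are locally bounded, uniformly in $i$. The inequality $|\sup_ih_i-\sup_ic_i|\le\sum_i|h_i-c_i|$ gives
\begin{equation}\label{osc}
\omega^1_k\M f\le\omega_k^1g^k+\sum_{i\le k}\omega^1_kg_i .
\end{equation}

Let $\ell(Q)=2^{-k}$. On $3Q$ we have $|g^k-f_{Q^*}|\le\M((f-f_{Q^*})\chi_{Q^*})$. The $L^r$ maximal inequality yields $\omega^1_kg^k\lesssim\omega(Q)$ on $Q$. Thus $\|\omega^1_kg^k\|_{L^p}\lesssim b_k$.

Next let $i\le k$ and $\ell(Q)=2^{-i}$, and let $O$ be the interior of $3Q$. On $O$ we have $|g_i-f_{Q^*}|\lesssim\omega(Q)$. Each set $\{g_i>\sigma\}$ is a union of balls of radius at least $\ell(Q)$. Lemma \ref{lper}(i) and the coarea formula therefore give $|Dg_i|(O)\lesssim\ell(Q)^{d-1}\omega(Q)$. By the Poincar\'e inequality and Fubini's theorem,
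$$
\avg Q\omega^1_kg_i\lesssim2^{-k}\frac{|Dg_i|(O)}{|Q|}\lesssim2^{i-k}\omega(Q).
$$
Since $p\le1$, H\"older's inequality gives $\|\omega^1_kg_i\|_{L^p}\lesssim2^{i-k}b_i$.

Inserting these two bounds in \eqref{osc}, we obtain
$$
\big(2^{ks}\|\omega^1_k\M f\|_{L^p}\big)^p\lesssim\sum_{i\le k}2^{-(k-i)(1-s)p}\big(2^{is}b_i\big)^p .
$$
Convolution with a geometrically decaying sequence is bounded on $\ell^{q/p}$. Lemma \ref{lbes} with $r=1$ finishes the proof.
\end{proof}

\section{Properties of spheres and of unions of balls}\label{S4}

\subsection{Proof of Lemma \ref{lsph}}
We may assume that $\|\mu\|=1$. Put $\delta=2^{-\kappa n}$ and $\tau_j=\delta^{2^{j+1}-2}$. The choice of $\kappa$ gives
\begin{equation}\label{tau}
\tau_0=1,\qquad\tau_{j+1}=\delta^2\tau_j^2,\qquad(\delta\tau_d)^{-1}\le2^{n/4},\qquad2^{-n}\le\delta\tau_{d+1}.
\end{equation}
For $\vec y=(y_1,\dots,y_j)\in(Q^*)^j$, let $P(\vec y)\subset\R^{d+1}$ be the span of $\hat y_1,\dots,\hat y_j$. Let $V(\vec y)$ be the $j$-dimensional volume of the parallelepiped generated by these vectors, so that $V(\vec y)\lesssim1$. For the empty tuple put $P=\{0\}$ and $V=1$. Define
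$$
Z(\vec y)=\{x\in3Q:\dist(\hat x,P(\vec y))<\delta\tau_j\}\qquad\text{if }1\le j\le d .
$$
If $j=d+1$, let $Z(\vec y)$ be the set of $x\in3Q$ that lie on some sphere $S$ of radius in $[1/2,4]$ with $y_1,\dots,y_{d+1}\in S^{(n)}$.

\medskip
{\bf Claim 1.} For $1\le j\le d+1$ we have $V(\vec y)\,|Z(\vec y)|\lesssim\delta\tau_j$.

\begin{proof}
Let $j\le d$, and take a unit vector $(e_0,e)$ orthogonal to $P(\vec y)$. Since $e_0=-e\cdot y_1$, we have $|e|\gtrsim1$. The set $Z(\vec y)$ lies in the slab $|e_0+e\cdot x|<\delta\tau_j$, which proves the claim.

Let $j=d+1$ and $V(\vec y)>0$. Suppose that $\xi$ and $\zeta$ represent two of the spheres in the definition of $Z(\vec y)$. Then $|(\xi-\zeta)(y_i)|\lesssim2^{-n}$ for every $i$, and Cramer's rule gives $\|\xi-\zeta\|\lesssim2^{-n}/V(\vec y)$. Fixing $\xi$, we see that
$$\big|\xi(x)-|x|^2\big|\lesssim2^{-n}/V(\vec y)\qquad\text{for all }x\in Z(\vec y).$$
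The radius of $B_\xi$ lies in $[1/2,4]$, so $|Z(\vec y)|\lesssim2^{-n}/V(\vec y)$. It remains to use \eqref{tau}.
\end{proof}

Write $\mu^j$ for the $j$-fold product of $\mu$. Let $Z$ be the set of $x\in3Q$ such that
$$
\int V(\vec y)\,\chi_{Z(\vec y)}(x)\,d\mu^j(\vec y)>\frac{\tau_j}2\qquad\text{for some }1\le j\le d+1 .
$$
By Claim 1 and Chebyshev's inequality, $|Z|\lesssim\delta$. We take $G=2\delta+\chi_Z$. For $x\in Z$ the function $\phi=\mathbf 1$ has the required properties. The next claim deals with the remaining points and so completes the proof of the lemma.

\medskip
{\bf Claim 2.} Let $x\in3Q\setminus Z$, and let $S\ni x$ have radius in $[1/2,4]$. Then there is an affine $\phi$ with $\phi(x)=1$, $\|\phi\|\le2^{n/4}$ and $\int_{S^{(n)}}|\phi|\,d\mu\le2\delta$.

\begin{proof}
Let $\nu$ be the restriction of $\mu$ to $S^{(n)}$, and put $I_j=\int V\,d\nu^j$, with $I_0=1=\tau_0$. Every $(d+1)$-tuple in $S^{(n)}$ satisfies $x\in Z(\vec y)$. Since $x\notin Z$, this gives $I_{d+1}<\tau_{d+1}$. Hence there is $0\le j\le d$ with $I_j\ge\tau_j$ and $I_{j+1}<\tau_{j+1}$.

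The $j$-tuples with $\dist(\hat x,P(\vec y))\ge\delta\tau_j$ contribute at least $\tau_j/2$ to $I_j$. For $j\ge1$ this holds because $x\notin Z$, and for $j=0$ because $|\hat x|\ge1$. On the other hand,
$$
\int V(\vec y)\int\dist(\hat y,P(\vec y))\,d\nu(y)\,d\nu^j(\vec y)=I_{j+1}<\tau_{j+1}.
$$
So one of these tuples spans a subspace $P$ with
$$
\dist(\hat x,P)\ge\delta\tau_j,\qquad\int\dist(\hat y,P)\,d\nu(y)\le\frac{2\tau_{j+1}}{\tau_j}.
$$
Let $w$ be the component of $\hat x$ orthogonal to $P$, and put $\phi(y)=w\cdot\hat y/|w|^2$. Then $\phi(x)=1$, $\|\phi\|=|w|^{-1}\le2^{n/4}$ and $|\phi(y)|\le\dist(\hat y,P)/|w|$. By \eqref{tau}, $\int|\phi|\,d\nu\le2\tau_{j+1}/(\delta\tau_j^2)=2\delta$.
\end{proof}

\subsection{Proof of Lemma \ref{lper}}
(i) The set $V$ is a union of balls of radius exactly $\rho$. By compactness, for each $x\in\partial V$ there is a unit vector $e_x$ with $B(x+\rho e_x,\rho)\subset V$. Split $\partial V\cap B(z,a\rho)$ into $O_{d,a}(1)$ pieces of diameter at most $\rho/2$, on each of which $e_x$ stays within $1/4$ of a fixed unit vector $e$.

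If $x,x'$ lie in the same piece, then $x'\notin B(x+\rho e_x,\rho)$. Therefore
$$(x'-x)\cdot e_x\le\frac{|x'-x|^2}{2\rho}\le\frac{|x'-x|}4.$$
By symmetry, $|(x'-x)\cdot e|\le|x'-x|/2$. Each piece thus lies on a Lipschitz graph over a bounded part of $e^\perp$, and it has measure $O(\rho^{d-1})$.

\smallskip
(ii) We use the standard facts on sets of finite perimeter from \cite[Chapter 3]{AFP}. Let $X$ be the set of points of $\partial V$ at which $U$ has density $0$. The essential boundary of $U\cup V$ is contained in the union of $X$ and the essential boundary of $U$. So it suffices to show that $\Ha(X)\lesssim\Per(U)$. After halving the balls $B'$ we may assume that $2B'\subset B$.

Let $x\in X$, and choose $B\in\mathcal F$ with $x\in\partial B$. The proportion of $U$ in the ball $x+\tau(B'-x)$ is continuous in $\tau\in(0,1]$. It equals $1$ at $\tau=1$ and tends to $0$ as $\tau\to0$. Let $D_x$ be one of these balls in which the proportion is $1/2$, and let $\rho_x\le r_B$ be its radius. The relative isoperimetric inequality gives $\Per(U;D_x)\gtrsim\rho_x^{d-1}$. Moreover $2D_x\subset B\subset V$, $x\notin V$ and $D_x\subset B(x,C\rho_x)$. Hence
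\begin{equation}\label{layer}
\dist(y,\R^d\setminus V)\sim\rho_x\qquad\text{for }y\in D_x .
\end{equation}

Let $X_j=\{x\in X:2^j\le\rho_x<2^{j+1}\}$, and let $Y_j$ be a maximal $2^j$-separated subset of $X_j$. The set $X_j$ lies in the boundary of the union of those balls of $\mathcal F$ whose radius is at least $2^j$. By part (i),
$$
\Ha(X)\lesssim\sum_j\sum_{x\in Y_j}2^{j(d-1)}\lesssim\sum_j\sum_{x\in Y_j}\Per(U;D_x).
$$
For fixed $j$ the balls $D_x$ with $x\in Y_j$ have bounded overlap. By \eqref{layer}, a given point can belong to such balls for only $O(1)$ values of $j$. The last sum is therefore $O(\Per(U))$. \qed

\end{document}
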